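\documentclass[11pt,leqno]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks

\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sA}{\mathscr A}
\newcommand{\sI}{\mathscr I}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sL}{\mathscr L}
\newcommand{\sH}{\mathscr H}
\newcommand{\BMO}{\mathrm{BMO}(\X)}
\newcommand{\Hone}{H^1_{\rm at}(\X)}
\newcommand{\Hlog}{H^{\log}(\X)}
\newcommand{\Llog}{L^{\log}(\X)}
\newcommand{\Test}{\G_0^\epsilon(\beta,\gamma)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ls}{\lesssim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

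\begin{document}

\title{\Large\bf Products of Functions in $\BMO$ and $\Hone$ via
Partitions of Unity over Spaces of Homogeneous Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 42B30; Secondary 42B35, 42C15, 30L99.}
\footnotetext{{\it Key words and phrases}. space of homogeneous type,
Hardy space, BMO, bilinear decomposition, partition of unity, molecule.}}

\vspace{-1.5cm}

\begin{center}
\begin{minipage}{13cm}
{\small{\bf Abstract}\quad
Let $(\X,d,\mu)$ be a metric space with a doubling measure. Fu, Yang and
Liang proved that the product of $f\in\Hone$ and $g\in\BMO$ splits,
bilinearly and boundedly, into a part in $L^1(\X)$ and a part in $\Hlog$.
This article gives a short proof of their theorem which uses no wavelets,
dyadic cubes or singular integrals. The integrable part is written down
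explicitly from Lipschitz partitions of unity. When $f$ is an atom, what
remains of the product is a molecule plus a multiple of that atom, and
the theorem follows by summation.}
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

A function $f\in H^1(\mathbb R^D)$ and a function
$g\in\mathrm{BMO}(\mathbb R^D)$ need not have a locally integrable
product. Bonami, Iwaniec, Jones and Zinsmeister \cite{bijz} defined the
product $f\times g$ by duality and split it into an integrable function
and an element of a Hardy--Orlicz space. Their splitting depends on an
atomic decomposition of $f$. With the help of wavelets, Bonami, Grellier
and Ky \cite{bgk} found a bilinear splitting, whose second part lies in
the smaller space $H^{\log}(\mathbb R^D)$.

Feuto \cite{f09} and Ky \cite{ky} studied the problem on spaces of
homogeneous type satisfying a reverse doubling condition, and obtained
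splittings which are linear in $g$ for each fixed $f$. Bonami and
Bernicot conjectured that a bilinear one exists (see \cite{ky}). Fu, Yang
and Liang \cite{fyl} proved this, without reverse doubling. Their proof
relies on the wavelets which Auscher and Hyt\"onen \cite{ah} built from
random dyadic cubes, on the wavelet characterizations of BMO and $H^1$ in
\cite{ah,fy}, on Calder\'on--Zygmund theory, and on a theorem of Mauceri
and Meda \cite{mm} about finite atomic norms. Liu, Yang and Yuan
\cite{lyy} carried the wavelet method over to $H^p$ with $p<1$.
Martingale versions were obtained in \cite{bxzz,bjxyz}. In \cite{bxzz},
Bakas, Xu, Zhai and Zhang also decompose products on spaces of homogeneous
type, by comparing the Hardy space with its dyadic counterparts and
estimating three martingale paraproducts. The purpose of this article is
to prove the theorem of \cite{fyl} directly from the basic theory of
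Coifman and Weiss \cite{cw71,cw77}.

In what follows, $(\X,d,\mu)$ is a \emph{metric measure space of
homogeneous type}. This means that $d$ is a metric, $\mu$ is a Borel
measure (possibly completed), the balls $B(x,r):=\{y:\ d(x,y)<r\}$ have
finite positive measure, and
\begin{equation}\label{doub}
\mu(B(x,2r))\le C_{(\X)}\mu(B(x,r)),\qquad x\in\X,\ r\in(0,\infty).
\end{equation}
As in \cite{fyl}, $\X$ is taken to be unbounded. We write
$V_r(x):=\mu(B(x,r))$ and $V(x,y):=\mu(B(x,d(x,y)))$. We fix $x_0\in\X$
and put $B_\circ:=B(x_0,1)$; in each definition below, another base point
gives an equivalent (quasi-)norm. The spaces are those of \cite{fyl}; see
also \cite{cw77,hmy,ky}.

\begin{definition}
Let $x\in\X$, $r\in(0,\infty)$ and $\beta,\gamma\in(0,1]$. The norm
$\|h\|_{\G(x,r,\beta,\gamma)}$ is the least constant $A$ such that
\begin{itemize}
\item[(T1)] $|h(y)|\le\frac{A}{V_r(x)+V(x,y)}
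\big[\frac r{r+d(x,y)}\big]^\gamma$ for all $y\in\X$;
\item[(T2)] $|h(y)-h(y')|\le\big[\frac{d(y,y')}{r+d(x,y)}\big]^\beta
\frac{A}{V_r(x)+V(x,y)}\big[\frac r{r+d(x,y)}\big]^\gamma$ whenever
$d(y,y')\le\frac{r+d(x,y)}2$.
\end{itemize}
Let $\G(\beta,\gamma)$ be the space defined by this norm with $x=x_0$ and
$r=1$. For $\epsilon\in(0,1]$ and $\beta,\gamma\in(0,\epsilon]$, let
$\Test$ be the closure of $\G(\epsilon,\epsilon)$ in $\G(\beta,\gamma)$,
and let $(\Test)^*$ be its dual.
\end{definition}

\begin{definition}
Write $g_B:=\mu(B)^{-1}\int_Bg\,d\mu$. A function $g$, integrable on
balls, belongs to $\BMO$ if
$\|g\|_*:=\sup_B\mu(B)^{-1}\int_B|g-g_B|\,d\mu<\infty$, the supremum being
over all balls. We also put $\|g\|_+:=\|g\|_*+|g|_{B_\circ}$.
\end{definition}

\begin{definition}
For $q\in\{2,\infty\}$, a \emph{$(1,q)$-atom on a ball $B$} is a function
$a$ which vanishes outside $B$, has integral zero and satisfies
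$\|a\|_{L^q(\X)}\le\mu(B)^{1/q-1}$. The space $\Hone$ consists of the sums
$f=\sum_\ell\lambda_\ell a_\ell$ in $L^1(\X)$, where the $a_\ell$ are
$(1,2)$-atoms and $\sum_\ell|\lambda_\ell|<\infty$. The norm of $f$ is the
infimum of $\sum_\ell|\lambda_\ell|$ over all such representations.
\end{definition}

\begin{definition}
Let
\[
\theta(x,t):=\frac t{\log(e+t)+\log(e+d(x_0,x))},
\]
and let $\|F\|_{\Llog}$ be the infimum of all $\lambda>0$ with
$\int_\X\theta(x,|F(x)|/\lambda)\,d\mu(x)\le1$. For $T\in(\Test)^*$, put
\[
\M T(x):=\sup\big\{|\ip Th|:\ h\in\Test,\
\|h\|_{\G(x,r,\beta,\gamma)}\le1\text{ for some }r>0\big\}.
\]
Then $\Hlog$ is the set of all $T$ with
$\|T\|_{\Hlog}:=\|\M T\|_{\Llog}<\infty$.
\end{definition}

For $f\in\Hone$ and $g\in\BMO$, the product is defined by
\begin{equation}\label{prod}
\ip{f\times g}h:=\ip f{gh},\qquad h\in\Test,
\end{equation}
with the pairing of $\Hone$ and $\BMO$ on the right. Lemma \ref{lmult}
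below shows that \eqref{prod} defines an element of $(\Test)^*$. The main
theorem of \cite{fyl} reads as follows.

\begin{theorem}\label{main}
Let $(\X,d,\mu)$ be as above, $\epsilon\in(0,1]$ and
$\beta,\gamma\in(0,\epsilon]$. There are bilinear operators
$\sL:\Hone\times\BMO\to L^1(\X)$ and $\sH:\Hone\times\BMO\to\Hlog$, and a
constant $C$, such that, for all $f\in\Hone$ and $g\in\BMO$,
\[
f\times g=\sL(f,g)+\sH(f,g)\quad\text{in }(\Test)^*,
\]
\[
\|\sL(f,g)\|_{L^1(\X)}\le C\|f\|_{\Hone}\|g\|_*
\quad\text{and}\quad
\|\sH(f,g)\|_{\Hlog}\le C\|f\|_{\Hone}\|g\|_+.
\]
\end{theorem}

The proof rests on two observations. The first is that only $\sL$ has to
be constructed. Let $a$ be an atom on $B$. If $\sL(a,g)$ is concentrated
near $B$ and has the same integral as $ag$, then
\begin{equation}\label{idea}
ag-\sL(a,g)=(\text{a molecule})+g_Ba,
\end{equation}
and the argument of \cite{bijz,f09,ky} sums the terms $g_Ba$ in $\Hlog$.
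In \cite{bgk,fyl}, a splitting like \eqref{idea}, with an element of $H^1$
as first term, is the outcome of the estimates for two paraproducts. Here
it comes from size estimates and the computation of one integral, so these
paraproducts never appear.

The second observation is that such an $\sL$ requires neither
orthogonality nor nested approximation spaces. Let $S_k$ be the averaging
operator of a Lipschitz partition of unity at scale $2^{-k}$. The
algebraic identity \eqref{alg} expresses the kernel of $S_{k+1}-S_k$ as a
sum of terms $\mu(B_i)u_i(x)v_i(y)$, where $u_i$ and $v_i$ are Lipschitz
functions on a ball $B_i$ and \emph{both} have integral zero. We take
\[
\sL(f,g):=\sum_i\ip f{u_i}\ip g{v_i}\chi_{B_i}.
\]

\begin{remark}
(i) The norm $\|\cdot\|_+$ is the $\mathrm{BMO}^+$ norm of \cite{ky,fyl},
and it is the one in the atomic estimate for $\Pi_2$ in \cite{fyl}. The
two bounds cannot both hold with $\|g\|_*$ for all functions $g$, because
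$f\times1=f$. If $\BMO$ is taken modulo constants, with representatives
normalized by $g_{B_\circ}=0$, then $\|g\|_+\le2\|g\|_*$.

(ii) The idea of subtracting a diagonal sum from a product goes back to
the renormalized products in \cite{dob} and underlies \cite{bgk}. Earlier
reproducing formulae on $\X$ come from wavelets \cite{ah} or from Coifman's
method of inverting an operator close to the identity
\cite{djs,hmy,hlyy}. Identity \eqref{alg} involves no inversion, and so it
keeps the supports bounded. It is close in spirit to the recovery of
vanishing moments for Euclidean frames in \cite{chs,dhrs}. The lemmas of
Section \ref{s2} are known, and Lemmas \ref{lbessel} and \ref{lcarl} follow
the usual almost orthogonality and Carleson measure arguments (compare
\cite{djs,fs}). All of them are proved here.
\end{remark}

Section \ref{s2} collects the facts on atoms and $\BMO$. In Section
\ref{s3} we construct $u_i$ and $v_i$ and prove two $L^2(\X)$ estimates.
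Theorem \ref{main} is proved in Section \ref{s4}.

We end with some notation. We write $A\ls A'$ if $A\le CA'$ with $C$
depending only on $C_{(\X)}$, $\beta$, $\gamma$ and $\mu(B_\circ)$, and
$A\sim A'$ if $A\ls A'\ls A$. Each ball $B$ has a specified center and
radius $r_B$, and $tB$ is the concentric ball of radius $tr_B$. By
\eqref{doub}, intersecting balls of comparable radii have comparable
measures. We abbreviate $\|\cdot\|_{L^p(\X)}$ to $\|\cdot\|_p$, denote the
indicator of $E$ by $\chi_E$, and write $\ip fg:=\int_\X fg\,d\mu$,
without conjugation.

\section{Preliminaries}\label{s2}

The following classical facts from \cite{cw71,cw77} are the only results
of harmonic analysis which we use without proof.

\begin{theorem}\label{tcw}
\begin{itemize}
\item[\rm(i)] The maximal operator $Mf(x):=\sup_{B\ni x}|f|_B$ is bounded
on $L^2(\X)$.
\item[\rm(ii)] {\rm(John--Nirenberg)} There is $c>0$ such that
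$\int_Be^{c|g-g_B|}\,d\mu\ls\mu(B)$ for all balls $B$ and all $g$ with
$\|g\|_*\le1$.
\item[\rm(iii)] Every $f\in\Hone$ is a sum $\sum_\ell\lambda_\ell a_\ell$
with $(1,\infty)$-atoms $a_\ell$ and
$\sum_\ell|\lambda_\ell|\ls\|f\|_{\Hone}$. For $g\in\BMO$, the pairing
$\ip fg:=\sum_\ell\lambda_\ell\int_\X a_\ell g\,d\mu$ does not depend on
the representation, and $|\ip fg|\ls\|f\|_{\Hone}\|g\|_*$.
\end{itemize}
\end{theorem}

Since $|g_{2B}-g_B|\ls\|g\|_*$, we have, by (ii), for all balls $B$ and
integers $j\ge0$,
\begin{equation}\label{jn}
|g_{2^jB}-g_B|\ls j\|g\|_*\quad\text{and}\quad
\|(g-g_B)\chi_{2^jB}\|_2\ls(j+1)\mu(2^jB)^{1/2}\|g\|_*.
\end{equation}

The next three lemmas correspond to Lemma 3.2 and Propositions 3.1 and 3.2
of \cite{ky}; the first is due to Feuto \cite{f09}. The proofs below do
not use the reverse doubling condition assumed there.

\begin{lemma}\label{lmax}
For a $(1,2)$-atom $a$ on $B$, let
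\[
a^\star:=\chi_{2B}Ma+\sum_{j\ge2}2^{-j\beta}\frac{\chi_{2^jB}}{\mu(2^jB)}.
\]
Then $|\ip ah|\ls a^\star(x)$ whenever $\|h\|_{\G(x,r,\beta,\gamma)}\le1$.
Moreover,
\begin{equation}\label{star}
\|a^\star\|_1\ls1\quad\text{and}\quad
\|(g-g_B)a^\star\|_1\ls\|g\|_*\quad\text{for all }g\in\BMO.
\end{equation}
For every $b\in\Hone$, the function $\M b$ has a majorant $b^\sharp$ with
$\|b^\sharp\|_1\ls\|b\|_{\Hone}$.
\end{lemma}

\begin{proof}
By (T1), $|h|\ls\sum_{j\ge0}2^{-j\gamma}\chi_{B(x,2^jr)}/V_{2^jr}(x)$, and
so $|\ip ah|\ls Ma(x)$. This settles the case $x\in2B$. Let $z$ be the
center of $B$ and let $x\in2^jB\setminus2^{j-1}B$ with $j\ge2$. Then
$r_B\le d(x,z)/2$, and (T2) gives
\[
|\ip ah|=|\ip a{h-h(z)}|\le\Big[\frac{r_B}{d(x,z)}\Big]^\beta
\frac1{V(x,z)}\ls\frac{2^{-j\beta}}{\mu(2^jB)}.
\]
By Theorem \ref{tcw}(i), $a^\star$ is a sum, over $j\ge1$, of functions
which vanish outside $2^jB$ and have $L^2$ norm
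$\ls2^{-j\beta}\mu(2^jB)^{-1/2}$. Thus \eqref{star} follows from the
Cauchy--Schwarz inequality and \eqref{jn}. For the last assertion,
decompose $b$ into atoms and add the corresponding majorants.
\end{proof}

\begin{lemma}\label{lmult}
If $g\in\BMO$ and $h\in\G(\beta,\gamma)$, then
$\|gh\|_*\ls\|g\|_+\|h\|_{\G(\beta,\gamma)}$.
\end{lemma}

\begin{proof}
Let $\|g\|_+=\|h\|_{\G(\beta,\gamma)}=1$. We first check that
$\|h\|_{\G(x,1,\beta,\gamma)}\ls1$ for $x\in B_\circ$. For such $x$,
\[
1+d(x,y)\sim1+d(x_0,y)\quad\text{and}\quad
V_1(x)+V(x,y)\sim V_{1+d(x_0,y)}(x_0).
\]
Hence (T1) passes from $x_0$ to $x$, and so does (T2) when
$d(y,y')\le[1+d(x_0,y)]/2$. The remaining pairs in (T2) satisfy
$d(y,y')\sim1+d(x,y)\sim1+d(x,y')$, and for them it suffices to use (T1)
at $y$ and at $y'$.

Now let $a$ be a $(1,\infty)$-atom on a ball $B$. The set
$E:=\{x\in B_\circ:\ |g(x)|\le2\}$ has measure at least $\mu(B_\circ)/2$,
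and Lemma \ref{lmax} gives
\[
|g_B\ip ah|\ls(2+|g(x)-g_B|)\,a^\star(x),\qquad x\in E.
\]
Averaging over $E$ and using \eqref{star}, we get $|g_B\ip ah|\ls1$. Also
$|\ip a{(g-g_B)h}|\le\|h\|_\infty\ls1$. Therefore $|\ip a{gh}|\ls1$.
Choose $s$ with $|s|=1$ and $s\,[gh-(gh)_B]\ge0$. For the atom
$a:=(s-s_B)\chi_B/[2\mu(B)]$, the number $2\ip a{gh}$ is the mean
oscillation of $gh$ on $B$.
\end{proof}

\begin{lemma}\label{lholder}
If $F\in L^1(\X)$ and $g\in\BMO$, then $\|Fg\|_{\Llog}\ls\|F\|_1\|g\|_+$.
\end{lemma}

\begin{proof}
Let $\|g\|_+=1$. Put $G:=c|g|/2$, with $c$ as in Theorem \ref{tcw}(ii),
and $\omega:=e+d(x_0,\cdot)$. By that theorem, \eqref{jn} and
\eqref{doub}, $\int_{2^jB_\circ}e^{2G}\,d\mu\le C^{j+1}$ for all $j\ge0$.
Hence there is $N\ge1$, independent of $g$, with
$\int_\X e^{2G}\omega^{-N}\,d\mu\le1/2$. By homogeneity, we may assume
that $F\ge0$ and $\|F\|_1=1/(2N)$. We claim that
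\[
\theta(\cdot,FG)\le NF+e^{2G}\omega^{-N}.
\]
Where $G\le1$ or $F\le e^G\omega^{-N}$, this follows from
$\theta(\cdot,FG)\le FG$. Elsewhere,
$G<\log F+N\log\omega\le N[\log(e+FG)+\log\omega]$, so that
$\theta(\cdot,FG)\le NF$. Integrating the claim gives
$\|FG\|_{\Llog}\le1$.
\end{proof}

The last lemma is a form of the molecular estimate in \cite{cw77}.

\begin{lemma}\label{lmol}
Let $B$ be a ball. For $j\ge0$, let $b_j$ vanish outside $2^jB$ and
satisfy $\|b_j\|_2\le2^{-j}\mu(2^jB)^{-1/2}$. If $b:=\sum_jb_j$ has
integral zero, then $b\in\Hone$ and $\|b\|_{\Hone}\ls1$.
\end{lemma}

\begin{proof}
Put $e_j:=\chi_{2^jB}/\mu(2^jB)$ and $t_j:=\sum_{l\ge j}\int_\X b_l\,d\mu$.
Then $t_0=0$ and $|t_j|\le2^{1-j}$, so
$b=\sum_{j\ge0}(b_j-t_je_j+t_{j+1}e_{j+1})$ in $L^1(\X)$. The $j$th term
has integral zero and is $C2^{-j}$ times a $(1,2)$-atom on $2^{j+1}B$.
\end{proof}

\section{$L^2(\X)$ Estimates for Products of Coefficients}\label{s3}

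We start from the usual Lipschitz partitions of unity. For $k\in\Z$, let
$\{x_\alpha\}_{\alpha\in\sA_k}$ be a maximal set of points with mutual
distances at least $2^{-k-2}$, the index sets $\sA_k$ being disjoint. Put
$B_\alpha:=B(x_\alpha,2^{-k})$. The balls $\frac14B_\alpha$,
$\alpha\in\sA_k$, cover $\X$, while the balls $\frac18B_\alpha$ are
disjoint. By \eqref{doub}, therefore,
\begin{equation}\label{count}
\#\{\alpha\in\sA_k:\ d(x,x_\alpha)<t2^{-k}\}\le C_{(t)},
\qquad x\in\X,\ t>0,
\end{equation}
with $C_{(t)}$ independent of $x$ and $k$. Let
$\eta_\alpha:=\max\{2-2^{k+2}d(\cdot,x_\alpha),0\}$. The sum
$\sum_{\alpha\in\sA_k}\eta_\alpha$ lies between $1$ and a constant, and has
Lipschitz constant $\ls2^k$. Dividing $\eta_\alpha$ by this sum, we obtain
functions $\varphi_\alpha\ge0$ with
$\sum_{\alpha\in\sA_k}\varphi_\alpha=1$. Each $\varphi_\alpha$ vanishes
outside $\frac12B_\alpha$, is $\gtrsim1$ on $\frac14B_\alpha$, and has
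Lipschitz constant $\ls2^k$. In particular,
$\int_\X\varphi_\alpha\,d\mu\sim\mu(B_\alpha)$. Define
\[
p_\alpha:=\frac{\varphi_\alpha}{\int_\X\varphi_\alpha\,d\mu}
\quad\text{and}\quad
S_kf:=\sum_{\alpha\in\sA_k}\ip f{p_\alpha}\varphi_\alpha.
\]
The kernel of $S_k$ is symmetric and nonnegative, has integral one in each
variable, and vanishes when $d(x,y)\ge2^{-k}$. Hence $S_k$ is a contraction
on $L^2(\X)$, and
\begin{equation}\label{approx}
S_kf\to f\quad\text{in }L^2(\X)\text{ as }k\to\infty
\end{equation}
for Lipschitz functions $f$ with bounded support. These are dense in
$L^2(\X)$, since $\mu$ is a Borel measure which is finite on balls. So
\eqref{approx} holds for all $f\in L^2(\X)$.

We call a real function $u$ a \emph{bump on a ball $B$} if it vanishes
outside $B$ and, for all $x,y\in\X$,
\[
|u(x)|\ls\frac1{\mu(B)},\qquad
|u(x)-u(y)|\ls\frac{d(x,y)}{r_B\,\mu(B)},\qquad\int_\X u\,d\mu=0.
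\]

\begin{proposition}\label{pframe}
For each $k\in\Z$, there are a countable set $\sI_k$ and, for $i\in\sI_k$,
balls $B_i$ of radius $2^{-k}$ and bumps $u_i,v_i$ on $B_i$, such that
\begin{equation}\label{overlap}
\sum_{i\in\sI_k}\chi_{3B_i}\ls1
\end{equation}
and, for all $f\in L^1(\X)$ with bounded support and all $g$ integrable on
balls,
\begin{equation}\label{frame}
\ip{S_{k+1}f}g-\ip{S_kf}g=\sum_{i\in\sI_k}\mu(B_i)\ip f{u_i}\ip g{v_i}.
\end{equation}
\end{proposition}

\begin{proof}
Write $(u\otimes v)(x,y):=u(x)v(y)$. For $\alpha\in\sA_k$ and
$\sigma\in\sA_{k+1}$, put $w:=\varphi_\alpha\varphi_\sigma$ and
$m:=\int_\X w\,d\mu$. Expanding the left-hand side, we see that
\begin{equation}\label{alg}
\begin{split}
&(w-mp_\alpha)\otimes(p_\sigma-p_\alpha)
+(p_\sigma-p_\alpha)\otimes(w-mp_\sigma)\\
&\quad=[w\otimes p_\sigma+p_\sigma\otimes w-m\,p_\sigma\otimes p_\sigma]
-[w\otimes p_\alpha+p_\alpha\otimes w-m\,p_\alpha\otimes p_\alpha].
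\end{split}
\end{equation}
Summation over $\alpha$ turns $w$ into $\varphi_\sigma$ and $m$ into
$\int_\X\varphi_\sigma\,d\mu$, and hence turns the first bracket into
$p_\sigma\otimes\varphi_\sigma$. In the same way, summation over $\sigma$
turns the second bracket into $p_\alpha\otimes\varphi_\alpha$. The sum of
\eqref{alg} over all pairs $(\alpha,\sigma)$ is therefore the kernel of
$S_{k+1}-S_k$.

Only pairs with $w\not\equiv0$ contribute. For such a pair,
$\frac12B_\sigma\subset B_\alpha$, $\mu(B_\sigma)\sim\mu(B_\alpha)$ and
$m\le\mu(B_\alpha)$. We attach to it two indices $i$, both with
$B_i:=B_\alpha$, and with $(u_i,v_i)$ equal to
\[
\Big(\frac{w-mp_\alpha}{\mu(B_\alpha)},\ p_\sigma-p_\alpha\Big)
\quad\text{and}\quad
\Big(p_\sigma-p_\alpha,\ \frac{w-mp_\sigma}{\mu(B_\alpha)}\Big),
\]
respectively. These functions have integral zero because $p_\alpha$ and
$p_\sigma$ have integral one. They inherit the support, size and Lipschitz
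conditions of a bump on $B_\alpha$ from $\varphi_\alpha$ and
$\varphi_\sigma$. By \eqref{count} for $k$ and $k+1$, we have
\eqref{overlap}, and each bounded set meets $B_i$ for only finitely many
$i\in\sI_k$. Integrating the kernel identity against $f\otimes g$ now
gives \eqref{frame}.
\end{proof}

Let $\sI$ be the disjoint union of the sets $\sI_k$.

\begin{lemma}\label{lbessel}
For all $f\in L^2(\X)$, we have
$\sum_{i\in\sI}\mu(B_i)|\ip f{u_i}|^2\ls\|f\|_2^2$. The same holds with
$v_i$ in place of $u_i$.
\end{lemma}

\begin{proof}
Put $U_i:=\mu(B_i)u_i$. Let $i\in\sI_k$ and $i'\in\sI_l$ with $l\ge k$. If
$B_i$ meets $B_{i'}$, then $B_{i'}\subset3B_i$. Subtracting from $U_i$ its
value at the center of $B_{i'}$, we get
$|\ip{U_i}{U_{i'}}|\ls2^{k-l}\mu(B_{i'})$. Hence, in all cases,
\[
|\ip{U_i}{U_{i'}}|\ls2^{-|k-l|}\mu(3B_i\cap3B_{i'}).
\]
Let $c_i:=\overline{\ip f{u_i}}$ on a finite subset of $\sI$ and $c_i:=0$
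elsewhere. Put $\Sigma:=\sum_i\mu(B_i)|c_i|^2$ and
$G_k:=\sum_{i\in\sI_k}|c_i|\chi_{3B_i}$. By the Cauchy--Schwarz inequality
and \eqref{overlap},
\[
\Big\|\sum_ic_iU_i\Big\|_2^2\ls\sum_{k,l}2^{-|k-l|}\ip{G_k}{G_l}
\ls\sum_k\|G_k\|_2^2\ls\Sigma.
\]
Thus $\Sigma=\ip f{\sum_ic_iU_i}\ls\|f\|_2\Sigma^{1/2}$, and the estimate
follows because the finite subset was arbitrary. The proof for $v_i$ is
identical.
\end{proof}

For a ball $B$, let
$\sI(B):=\{i\in\sI:\ r_{B_i}\le r_B,\ B_i\cap B\ne\emptyset\}$.

\begin{lemma}\label{lcarl}
For all $f,g\in\BMO$ and all balls $B$,
\[
\Big\|\sum_{i\in\sI(B)}|\ip f{u_i}\ip g{v_i}|\,\chi_{B_i}\Big\|_2
\ls\mu(B)^{1/2}\|f\|_*\|g\|_*.
\]
\end{lemma}

\begin{proof}
We may assume that $\|f\|_*=\|g\|_*=1$. Put
$c_i:=|\ip f{u_i}\ip g{v_i}|$. For $i\in\sI(B)$ we have $B_i\subset4B$, so
$c_i$ does not change when $f$ and $g$ are replaced by $(f-f_B)\chi_{4B}$
and $(g-g_B)\chi_{4B}$. The Cauchy--Schwarz inequality, Lemma
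\ref{lbessel} and \eqref{jn} then give
\[
\sum_{i\in\sI(B)}c_i\,\mu(B_i)\ls\mu(B)\quad\text{for every ball }B.
\]
We expand the square, order each pair of balls by radius, and use this
bound first for $B_i$ and then for $B$:
\[
\Big\|\sum_{i\in\sI(B)}c_i\chi_{B_i}\Big\|_2^2
\le2\sum_{i\in\sI(B)}c_i\sum_{i'\in\sI(B_i)}c_{i'}\,\mu(B_{i'})
\ls\sum_{i\in\sI(B)}c_i\,\mu(B_i)\ls\mu(B).\qedhere
\]
\end{proof}

\section{Products of Functions in $\Hone$ and $\BMO$}\label{s4}

For $f\in\Hone$ and $g\in\BMO$, define
\begin{equation}\label{defL}
\sL(f,g):=\sum_{i\in\sI}\ip f{u_i}\ip g{v_i}\chi_{B_i}.
\end{equation}
The coefficients are ordinary integrals. We first treat this series when
$f$ is an atom.

\begin{theorem}\label{tatom}
Let $a$ be a $(1,\infty)$-atom on a ball $B$ and let $g\in\BMO$. Then
\begin{equation}\label{abs}
\sum_{i\in\sI}\mu(B_i)|\ip a{u_i}\ip g{v_i}|\ls\|g\|_*,
\end{equation}
and $b:=a(g-g_B)-\sL(a,g)$ belongs to $\Hone$, with
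$\|b\|_{\Hone}\ls\|g\|_*$.
\end{theorem}

\begin{proof}
Adding a constant to $g$ changes neither assertion, so we may assume that
$g_B=0$ and $\|g\|_*=1$. Let $z$ be the center of $B$, and choose
$k_0\in\Z$ with $2^{-k_0}\le r_B<2^{1-k_0}$. Only indices $i$ for which
$B_i$ meets $B$ contribute. We divide them into the sets
\[
\sJ_0:=\sI(B)\quad\text{and}\quad
\sJ_j:=\{i\in\sI_{k_0-j}:\ B_i\cap B\ne\emptyset\},\quad j\ge1.
\]
The function $W_j:=\sum_{i\in\sJ_j}|\ip a{u_i}\ip g{v_i}|\chi_{B_i}$
vanishes outside $2^{j+2}B$. We claim that
\begin{equation}\label{size}
\|W_j\|_2\ls2^{-j}\mu(2^jB)^{-1/2},\qquad j\ge0.
\end{equation}
For $j=0$, this is Lemma \ref{lcarl}, because $\|a\|_*\le2/\mu(B)$. For
$j\ge1$ and $i\in\sJ_j$, we have $r_{B_i}\sim2^jr_B$ and
$\mu(B_i)\sim\mu(2^jB)$. Hence
\begin{equation}\label{far}
|\ip a{u_i}|=|\ip a{u_i-u_i(z)}|\ls\frac{2^{-j}}{\mu(2^jB)},
\end{equation}
while $|\ip g{v_i}|=|\ip{g-g_{B_i}}{v_i}|\ls1$. Together with
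\eqref{overlap}, this proves \eqref{size}. It follows that
$\|W_j\|_1\ls2^{-j}$, which gives \eqref{abs}.

Next we show that $b$ has integral zero. By \eqref{abs} and \eqref{frame},
\[
\int_\X\sL(a,g)\,d\mu
=\lim_{j\to\infty}\big[\ip{S_{k_0+j}a}g-\ip{S_{k_0-j}a}g\big].
\]
The functions $S_{k_0+j}a$ vanish outside $2B$, and $g\in L^2(2B)$. So
$\ip{S_{k_0+j}a}g\to\ip ag$ by \eqref{approx}. Estimate \eqref{far} used
only the Lipschitz bound for $u_i$. It therefore also holds for $p_\alpha$
when $\alpha\in\sA_{k_0-j}$ and $B_\alpha$ meets $B$, and
$\ip a{p_\alpha}=0$ for the other $\alpha\in\sA_{k_0-j}$. Thus
$|S_{k_0-j}a|\ls2^{-j}\chi_{2^{j+2}B}/\mu(2^jB)$, and \eqref{jn} gives
$|\ip{S_{k_0-j}a}g|\ls(j+1)2^{-j}\to0$. Consequently $\int_\X b\,d\mu=0$.

Finally, let $L_j$ be the part of the series $\sL(a,g)$ indexed by
$\sJ_j$. Then
\[
b=(ag-L_0)-\sum_{j\ge1}L_j,
\]
where $|L_j|\le W_j$ and, by \eqref{jn}, $\|ag\|_2\ls\mu(B)^{-1/2}$. In
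view of \eqref{size}, Lemma \ref{lmol} applies, with the ball $4B$, to a
fixed multiple of $b$.
\end{proof}

It remains to sum over an atomic decomposition.

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\in\Hone$ and $g\in\BMO$. By Theorem \ref{tcw}(iii), write
$f=\sum_\ell\lambda_\ell a_\ell$, where $a_\ell$ is a $(1,\infty)$-atom on
a ball $D_\ell$ and $\sum_\ell|\lambda_\ell|\ls\|f\|_{\Hone}$. Since $u_i$
is bounded, $\ip f{u_i}=\sum_\ell\lambda_\ell\ip{a_\ell}{u_i}$. By
\eqref{abs} and Fubini's theorem, the series \eqref{defL} converges
absolutely in $L^1(\X)$, and
\begin{equation}\label{sumL}
\sL(f,g)=\sum_\ell\lambda_\ell\sL(a_\ell,g)\ \text{ in }L^1(\X),\qquad
\|\sL(f,g)\|_1\ls\|f\|_{\Hone}\|g\|_*.
\end{equation}
Formula \eqref{defL} makes no reference to the atoms, so $\sL$ is bilinear.
Since $\|h\|_\infty\ls\|h\|_{\G(\beta,\gamma)}$, integrable functions
define elements of $(\Test)^*$. Hence
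\[
\sH(f,g):=f\times g-\sL(f,g)
\]
is a bilinear operator with values in $(\Test)^*$, and only its bound in
$\Hlog$ is left to prove.

We may assume that $\|g\|_+=1$. Put
$b_\ell:=a_\ell(g-g_{D_\ell})-\sL(a_\ell,g)$, so that
$\|b_\ell\|_{\Hone}\ls1$ by Theorem \ref{tatom}. For $h\in\Test$, Lemma
\ref{lmult} and Theorem \ref{tcw}(iii) give
$\ip{f\times g}h=\sum_\ell\lambda_\ell\ip{a_\ell g}h$. With \eqref{sumL},
this yields
\[
\ip{\sH(f,g)}h=\sum_\ell\lambda_\ell
\big[\ip{b_\ell}h+g_{D_\ell}\ip{a_\ell}h\big].
\]
We apply Lemma \ref{lmax} to each term and use
$|g_{D_\ell}|\le|g(x)-g_{D_\ell}|+|g(x)|$ at each point $x$. The result is
\[
\M(\sH(f,g))\ls(1+|g|)F,\quad\text{where}\quad
F:=\sum_\ell|\lambda_\ell|
\big[b_\ell^\sharp+(1+|g-g_{D_\ell}|)\,a_\ell^\star\big].
\]
By the same lemma, $\|F\|_1\ls\sum_\ell|\lambda_\ell|\ls\|f\|_{\Hone}$.
Since $\|1+|g|\|_+\le3$, Lemma \ref{lholder} gives
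\[
\|\sH(f,g)\|_{\Hlog}\ls\|(1+|g|)F\|_{\Llog}\ls\|f\|_{\Hone}.
\]
This proves Theorem \ref{main}.
\end{proof}

\end{document}
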